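\documentclass[twoside,11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\begin{document}

\title{\Large The maximal probability with which a quantum universe of dust and radiation imitates the dark sector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed quantum universe containing only dust and radiation is considered, with a real scale factor that follows the probability current. It is shown that stationary states cannot imitate dark energy: every epoch of acceleration in them carries an action below $\pi\hbar/2$, and this bound is sharp. Non-stationary normalizable states reproduce, to any accuracy, the expansion caused by any dark sector with $\rho>3p$. The largest probability of this event over all states is found to be $1/N$, up to Planck-scale corrections. Here $N$ is the least number of classical dust--radiation solutions whose upper envelope has the required accuracy. For the $\Lambda$CDM history at redshifts up to $2.5$ and an accuracy of $1\%$, one has $N\le4$, or $N\le8$ if dark matter is imitated too. When the overall size of the universe is left free, any expansion law is obtained with probability arbitrarily close to one. States in which the universe passes smoothly from deceleration to de Sitter expansion are also given.
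\end{abstract}

\section{Introduction}

Within general relativity, the distances to supernovae \cite{SN} call for a source with negative pressure, and the matter density inferred from the expansion exceeds that of baryons. Neither source has been identified. One may therefore ask whether their effect on the expansion could come from the quantum state of the universe.

Kuzmichev and Kuzmichev \cite{KK} studied this question in an exactly solvable model with dust and radiation (see also Ref.~\cite{KK2}). For two families of stationary states they found a deceleration parameter that turns negative at large scale factor. That parameter is built from an imaginary or complex velocity, and the comparison with observations is made in order of magnitude.

Acceleration of a real scale factor along de Broglie--Bohm trajectories was obtained by Pinto-Neto and Santini \cite{PS} for a massless scalar field. The closest work to ours is that of Demaerel, Maes and Struyve \cite{DMS} on a flat universe with dust. They showed that acceleration occurs when one wave packet overtakes another, and fitted a trajectory numerically to the $\Lambda$CDM history. In a second example, trajectories of total probability about $15\%$ agree with that history qualitatively. They also gave a non-normalizable Airy state with $a\sim\tau^{4/3}$, and left open the quantification of how generic such behaviour is. He and Cai \cite{HC} examined particular stationary solutions and concluded, on the contrary, that quantum effects are too small. More recent proposals rely on scalar field potentials \cite{Bas,Bad} or on post-selection \cite{LAG,DM}.

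The purpose of this paper is to go from examples to statements about all states of the model of Ref.~\cite{KK}. We construct states that imitate a given dark sector, and we prove that no state does so with a higher probability. The main result is Eq.~(\ref{main}).

Section~2 recalls the classical model. Section~3 gives its quantization and the bound for stationary states, which holds for general matter. Section~4 treats non-stationary states of the universe with dust. Section~5 collects the results and their limitations.

We use the Planck units of Ref.~\cite{KK}: lengths are measured in $l_P=\sqrt{2G\hbar/(3\pi c^3)}$, and densities and pressures in $3c^4/(8\pi Gl_P^2)$. The present scale factor is then at least of order $10^{61}$.

\section{Hamiltonian Formalism}

The metric is $ds^2=a^2[dT^2-d\Omega_3^2]$. A prime denotes $d/dT$, and a dot denotes the derivative with respect to the proper time, $d\tau=a\,dT$. Matter with proper energy $M(a)$ has density $\rho_m=2M/a^3$. Radiation with density $\rho_\gamma=E/a^4$ serves as the reference fluid. The reduced Hamiltonian is \cite{KK}
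\begin{equation}\label{ham}
\mathcal H=\frac{\mathcal N}{2}\left\{-\pi_a^2-a^2+2aM(a)+E\right\}\approx0,
\end{equation}
where $\mathcal N$ is the lapse and $E/2$ is the momentum conjugate to $T$. It gives $a'=-\pi_a$ and
\begin{equation}\label{fr}
a'^2+a^2=a^4\rho,\qquad a''+a=\tfrac12a^3(\rho-3p),
\end{equation}
with $\rho=\rho_m+\rho_\gamma$ and $a\,d\rho/da=-3(\rho+p)$. The Hubble rate is $H=a'/a^2$, and the deceleration parameter is $q=-a\ddot a/\dot a^2=1-aa''/a'^2$.

For dust, $M\ge0$ is constant. The solutions of the second equation (\ref{fr}), called classical solutions below, are
\begin{equation}\label{cl}
\gamma(T)=M+A\cos T+B\sin T .
\end{equation}
If a dark sector with density $\rho_d$ and pressure $p_d$ were added, the scale factor $a_*(T)$ would satisfy
\begin{equation}\label{target}
a_*''+a_*-M=\tfrac12a_*^3\,\vartheta,\qquad \vartheta=\rho_d-3p_d .
\end{equation}
This is the history to be imitated. We take $a_*>0$ on an interval $I=[T_i,T_f]$ and assume that $\vartheta$ is continuous and positive. This covers cold dark matter, a cosmological constant, and any evolving dark energy with positive density and $p_d<\rho_d/3$. We also assume $T_f-T_i<\pi$, which holds for the past history of a nearly flat universe.

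Choose the origin of $T$ so that $I\subset(-\pi/2,\pi/2)$, and put
\begin{equation}\label{proj}
t=\tan T,\qquad y=\frac{a-M}{\cos T}.\qquad\mbox{Then}\quad \frac{d^2y}{dt^2}=(a''+a-M)\cos^3T .
\end{equation}
In the $(t,y)$ plane the classical solutions are straight lines, and the history (\ref{target}) is a convex curve.

\section{Quantization}

The constraint (\ref{ham}) becomes the wave equation\footnote{Our $\Psi$ is the complex conjugate of the state in Ref.~\cite{KK}. The time-dependent phase there contains $2E/3$ in place of $E/2$. This has no effect on stationary states; for superpositions, $E/2$ is required by $a'=-\pi_a$.}
\begin{equation}\label{sch}
i\partial_T\Psi=\tfrac12\left(-\partial_a^2+a^2-2aM(a)\right)\Psi .
\end{equation}
The scale factor obeys the de Broglie--Bohm equation
\begin{equation}\label{guid}
a'=\mathrm{Im}\,\frac{\partial_a\Psi}{\Psi}.
\end{equation}
For stationary states this is the real part of the complex velocity of Ref.~\cite{KK}. It thus governs the real scale factor $a_R$, which is regarded there as the physical one.

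Let $\Psi=e^{-iET/2}f(a)$, where $f$ is any solution of
\begin{equation}
\partial_a^2f+(a^4\rho-a^2)f=0,\qquad a>0 .
\end{equation}
No boundary condition is imposed. The flux $\mathrm{Im}(f^*\partial_af)$ is constant. If it vanishes, the scale factor is at rest. For an expanding universe we normalize it to one. Then $f$ has no zeros, $a'=|f|^{-2}$, and the phase $S$ of $f$ increases as $dS=a\dot a\,da$.

Put $x=a^2/2$ and $v=\dot a$, so that $dS=v\,dx$. The function $\tilde f=a^{1/2}f=v^{-1/2}e^{iS}$ satisfies
\begin{equation}
\partial_x^2\tilde f+w\tilde f=0,\qquad w=a^2\rho-1+\frac{3}{4a^4}.
\end{equation}
Dividing by $\tilde f$ and using $\partial_x=v\,\partial_S$, we obtain Milne's amplitude equation \cite{Mil} in the form
\begin{equation}
w=v^2+\tfrac12\,v\,\partial_S^2v-\tfrac14(\partial_Sv)^2 .
\end{equation}
Differentiation gives $\partial_Sw=\frac12v\,(\partial_S^3v+4\,\partial_Sv)$. We also have $\partial_Sv=-q/a^2$ and $\partial_Sw=-(\rho+3p+3a^{-6})/v$. Hence $\sigma=q/a^2$ obeys the exact equation
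\begin{equation}\label{osc}
\partial_S^2\sigma+4\sigma=\frac{2}{\dot a^2}\left(\rho+3p+\frac{3}{a^6}\right).
\end{equation}

Suppose that $\rho+3p\ge0$. Multiply Eq.~(\ref{osc}) by $\sin2(S-S_0)$ and integrate from $S_0$ to $S_0+\pi/2$. Two integrations by parts give
\begin{equation}\label{pair}
\sigma(S_0)+\sigma(S_0+\pi/2)>0
\end{equation}
whenever both values of the phase are attained. This proves the following statement.

\emph{In any stationary state of a universe with $\rho+3p\ge0$, an epoch of expansion $a_1\le a\le a_2$ throughout which $q\le0$ satisfies}
\begin{equation}\label{nogo}
\int_{a_1}^{a_2}a\dot a\,da<\frac\pi2 .
\end{equation}

The constant cannot be lowered. Take dust, fix $a_0>0$, and set $f(a_0)=1$, $\partial_af(a_0)=2i\sqrt E$. As $E\to\infty$, $f$ converges with its derivative to $\cos\zeta+2i\sin\zeta$ on bounded sets of $\zeta=\sqrt E(a-a_0)$. So $\dot a\propto1/(a|f|^2)$ increases on any given compact part of $-\pi/2<\zeta<0$ for large $E$, and the phase grows by $\pi/2$ over this interval in the limit.

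Since $\dot a\ge\dot a_1$ during the epoch, Eq.~(\ref{nogo}) implies $a_2^2-a_1^2<\pi/\dot a_1$. For $a_1\sim10^{61}$ and $\dot a_1\ge1$, the acceleration lasts at most about $10^{-122}$ e-folds. Nor can such epochs accumulate speed: by Eq.~(\ref{pair}), $v(S)+v(S+\pi/2)$ decreases, so $v(S+\pi)<v(S)$. The negative deceleration parameter of Ref.~\cite{KK} therefore does not describe a macroscopic acceleration of the real scale factor. Different values of $E$ have to be superposed.

\section{An exactly solvable model}

For dust, Eq.~(\ref{sch}) describes an oscillator centred at $a=M$. We work in the space $L^2(\mathbb R)$ spanned by the Hermite states of Ref.~\cite{KK}. As in the first example of Ref.~\cite{DMS}, probability may flow through $a=0$, and such a crossing is a big bang or a big crunch.

By a state we mean a normalized solution of Schwartz class. For such solutions, Eq.~(\ref{guid}) has a global solution for $|\Psi|^2$-almost every initial value, and the distribution $|\Psi|^2$ is preserved \cite{Ber}. All probabilities refer to this distribution. Let
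\begin{equation}
W(b,T)=\int_b^\infty|\Psi(a,T)|^2\,da .
\end{equation}
By the continuity equation, $u=W(a(T),T)$ is constant along a trajectory \cite{Bra}. This label is uniformly distributed on $(0,1)$.

Each classical solution (\ref{cl}) carries a coherent state solving Eq.~(\ref{sch}),
\begin{equation}\label{coh}
\psi_\gamma=\pi^{-1/4}\exp\left[-\tfrac12(a-\gamma)^2+i\gamma'(a-\gamma)+i\theta\right],
\end{equation}
where $\theta'=\frac12(\gamma'^2-\gamma^2-1)+M\gamma$. The overlap of two such states has modulus $e^{-d^2/4}$, where $d$ is the distance between their points $(A,B)$. Note that $d\ge|\gamma_1(T)-\gamma_2(T)|$ for every $T$.

Fix $R\ge2$ and put $\epsilon=e^{-R^2/2}$. Take $K$ classical solutions with mutual distances $d\ge2R$, and form
\begin{equation}\label{sup}
\Psi=\Sigma/\|\Sigma\|,\qquad \Sigma=\psi_{\gamma_1}+\dots+\psi_{\gamma_K}.
\end{equation}
Let $\Gamma_1(T)\ge\dots\ge\Gamma_K(T)$ be the values $\gamma_j(T)$ in decreasing order. We show that the trajectories follow these ordered curves.

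At a given $T$, let $\Pi$ be the projector on $a>\Gamma_n-R$. For each of the $n$ highest packets, $\|(1-\Pi)\psi_{\gamma_j}\|^2\le\frac12\mathrm{erfc}\,R\le\frac12\epsilon^2$. If at least one of $j,k$ refers to such a packet, then $\langle\psi_{\gamma_j}|\Pi|\psi_{\gamma_k}\rangle$ differs from $\delta_{jk}$ by at most $\epsilon^2+\epsilon/\sqrt2\le\epsilon$. The remaining terms of $\|\Pi\Sigma\|^2$ add up to a squared norm. Hence $\|\Pi\Sigma\|^2\ge n-K^2\epsilon$, while $\|\Sigma\|^2\le K+K^2\epsilon$. The same argument applies to the $K-n+1$ lowest packets and the projector on $a<\Gamma_n+R$. Thus, for all $T$,
\begin{equation}\label{quant}
W(\Gamma_n-R,T)\ge\frac nK-2K\epsilon,\qquad W(\Gamma_n+R,T)\le\frac{n-1}K+2K\epsilon .
\end{equation}
A trajectory with $(n-1)/K+2K\epsilon<u<n/K-2K\epsilon$ can never reach $\Gamma_n\pm R$. We have obtained $K$ disjoint families of trajectories, the $n$th of which satisfies
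\begin{equation}\label{track}
|a(T)-\Gamma_n(T)|<R\ \ \mbox{for all }T,\qquad \mbox{probability}\ \ge\ \frac1K-4K\epsilon .
\end{equation}
This is a quantitative form, for any number of packets, of the overtaking mechanism of Ref.~\cite{DMS}.

\subsection{The universe with a prescribed history}

Fix an accuracy $\delta>0$ and consider the corridor between $a_-=a_*$ and $a_+=(1+\delta)a_*$. A source that emitted light at time $T$ is seen at $T_f$ with redshift $1+z=a(T_f)/a(T)$ and transverse comoving distance $a(T_f)\sin(T_f-T)$. A trajectory in the corridor reproduces both within a factor $1+\delta$. Define
\begin{equation}
P(r)=\sup_\Psi\ \mathrm{Prob}\left\{a_-(T)-r\le a(T)\le a_+(T)+r\ \mbox{ for all }T\in I\right\},
\end{equation}
where the supremum runs over all states. The margin $r=\pm R$ will be a few tens of Planck lengths.

Let $y_\pm(t)$ be the boundaries in the variables (\ref{proj}). We use the greedy construction familiar from polygonal approximation. Put $t_1=\tan T_i$. Given $t_j$, let $t_{j+1}$ be the largest $t\le t_f=\tan T_f$ for which the chord of $y_-$ over $[t_j,t]$ lies nowhere above $y_+$. By uniform continuity the steps, except possibly the last, are bounded below. So the process ends at $t_{N+1}=t_f$ for some $N$. For $j<N$, the $j$th chord touches $y_+$ at a point $s_j\in(t_j,t_{j+1})$, since otherwise it could be lengthened.

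Extend the chords to lines, that is, to classical solutions $\gamma_1,\dots,\gamma_N$. By convexity, the $j$th line lies below $y_-$ outside $[t_j,t_{j+1}]$. The upper envelope $\Gamma_1=\max_j\gamma_j$ is therefore the inscribed polygon, and it lies in the corridor.

No smaller family of lines has its upper envelope in the corridor. In any such family, for each $j\le N$, some line is at or above $y_-$ on a right neighbourhood of $t_j$. That line lies under $y_+$, so it is below $y_-$ beyond $t_{j+1}$. These $N$ lines are distinct.

We first bound the probability from below. Let $2\le R\le\frac12\delta\min_I a_*$. For $j<k$, at the instant corresponding to $s_j$, we have $\gamma_j=a_+$ and $\gamma_k\le a_-$. The mutual distances are thus at least $2R$. Equation~(\ref{track}) with $K=N$ and $n=1$ gives $P(R)\ge1/N-4N\epsilon$.

To bound it from above, observe that every straight line $\ell$ satisfies
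\begin{equation}\label{count}
\sum_{j=1}^N\mathbf 1\left[\ell(t_j)>y_-(t_j)\right]-\sum_{j=1}^{N-1}\mathbf 1\left[\ell(s_j)>y_+(s_j)\right]\le1 .
\end{equation}
Indeed, the indices counted in the first sum are consecutive, because $y_-$ is convex. If both $j$ and $j+1$ are counted, then $\ell$ is above the $j$th chord, so $j$ is counted in the second sum.

Now let $\Psi$ be an arbitrary state. Its Husimi distribution \cite{Hus}
\begin{equation}
d\mu=\frac1{2\pi}|\langle\psi_\gamma|\Psi\rangle|^2\,dA\,dB
\end{equation}
is a probability measure on classical solutions. It does not depend on $T$, since $\psi_\gamma$ and $\Psi$ both solve Eq.~(\ref{sch}). At each $T$, the map $(A,B)\mapsto(\gamma-M,\gamma')$ is a rotation. Integrating over $\gamma'$ with Plancherel's formula, we find that $\gamma(T)$ has the density
\begin{equation}\label{smear}
\pi^{-1/2}\int e^{-(a-\gamma)^2}|\Psi(a,T)|^2\,da .
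\end{equation}
So $\gamma(T)$ is distributed as $a(T)$ plus an independent Gaussian error. This error exceeds $R$ with probability at most $\epsilon^2/2$, and the same bound holds for its falling below $-R$.

Let $u_-$ and $u_+$ be the infimum and supremum of the labels of the trajectories that stay between $a_-+R$ and $a_+-R$ on $I$, if there are any. The probability of these trajectories is at most $u_+-u_-$. As $W$ decreases in its first argument, $W(a_-+R,T)\ge u_+$ and $W(a_+-R,T)\le u_-$ for all $T\in I$. By Eq.~(\ref{smear}),
\begin{equation}
\mu\{\gamma(T)>a_-(T)\}\ge u_+-\tfrac12\epsilon^2,\qquad \mu\{\gamma(T)>a_+(T)\}\le u_-+\tfrac12\epsilon^2 .
\end{equation}
Averaging Eq.~(\ref{count}) over $\mu$ gives
\begin{equation}
N\left(u_+-\tfrac12\epsilon^2\right)-(N-1)\left(u_-+\tfrac12\epsilon^2\right)\le1 .
\end{equation}
Since $u_-\ge0$, it follows that $u_+-u_-\le1/N+\epsilon^2$. We arrive at the main result.

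\emph{Let $N$ be the least number of classical solutions whose upper envelope lies between $a_*$ and $(1+\delta)a_*$ on $I$. For $2\le R\le\frac12\delta\min_Ia_*$,}
\begin{equation}\label{main}
P(R)\ge\frac1N-4Ne^{-R^2/2},\qquad P(-R)\le\frac1N+e^{-R^2}.
\end{equation}
\emph{The first bound is realized by the superposition (\ref{sup}) of $N$ coherent states.}

With $R=30$ one has $e^{-R^2/2}<10^{-195}$, and the margin is negligible for a macroscopic universe. In this sense the maximal probability equals $1/N$.

Let us express $N$ through the dark sector. On the $j$th step write $\gamma_j=(1+\phi)a_*$, where $0\le\phi\le\delta$ and $\phi$ vanishes at both ends. Equations~(\ref{cl}) and (\ref{target}) give
\begin{equation}
\frac{d}{d\tau}\left(a_*^3\dot\phi\right)=-a_*^3F,\qquad F=\tfrac12\left[(1+\phi)\vartheta+\phi\rho_m\right],
\end{equation}
where $\tau$ and $\rho_m$ refer to the history $a_*$. If $\phi$ has its maximum at $\tau_m$, and $\tau_e$ is either end of the step, then
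\begin{equation}\label{step}
\phi(\tau_m)=\int_{\tau_m}^{\tau_e}d\tau\int_{\tau_m}^{\tau}d\tilde\tau\,\frac{a_*^3(\tilde\tau)}{a_*^3(\tau)}\,F(\tilde\tau).
\end{equation}
For $j<N$ the left-hand side equals $\delta$. As $\delta\to0$, Eq.~(\ref{step}) shows that all steps are $O(\sqrt\delta)$. The integrand is then $\frac12\vartheta(\tau_m)(1+o(1))$ uniformly, so every step but the last has duration $4\sqrt{\delta/\vartheta}\,(1+o(1))$. Summing over the steps, we obtain
\begin{equation}\label{asym}
\frac1N=\frac{4\sqrt\delta\,(1+o(1))}{\int\sqrt{\rho_d-3p_d}\;d\tau},\qquad\delta\to0 .
\end{equation}
Planck's constant has dropped out, and a hundredfold gain in accuracy costs only a factor of ten in probability.

Equation~(\ref{step}) also gives bounds at finite $\delta$. Suppose that $F\le F_0$ and $0\le3H\le\kappa$. Let $\Delta_-$ and $\Delta_+$ be the durations of a step $j<N$ before and after $\tau_m$. Then
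\begin{equation}\label{fin}
\delta\le\tfrac12F_0\Delta_+^2,\qquad \delta\le F_0\,\kappa^{-2}\left(e^{\kappa\Delta_-}-1-\kappa\Delta_-\right).
\end{equation}

For comparison with our universe, measure proper time in units of $1/H_0$ and take $H^2=0.3(1+z)^3+0.7$ for $0\le z\le2.5$, with $\delta=0.01$. We may put $\kappa=100/9$. The total duration is
\begin{equation}
\frac{2}{3\sqrt{0.7}}\left[\mathrm{arsinh}\sqrt{\frac73}-\mathrm{arsinh}\sqrt{\frac{7}{3\cdot3.5^3}}\,\right]<0.8 .
\end{equation}
The numerical inequalities here and below are strict, so they persist when sufficiently small curvature and radiation terms are included.

If only dark energy is imitated, then $\vartheta=2.8$ and $\rho_m<13$, so $F<1.5$. Equation~(\ref{fin}) gives $\Delta_+>0.11$ and $\Delta_->0.09$. Hence $0.2(N-1)<0.8$, and $N\le4$.

If the dust consists of baryons alone, $\rho_m=0.05(1+z)^3$, then $\vartheta=0.25(1+z)^3+2.8$ and $F<7$. Now $\Delta_+>0.053$ and $\Delta_->0.047$, so $N\le8$.

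Up to the negligible terms in Eq.~(\ref{main}), dark energy is thus imitated to $1\%$ with probability at least $1/4$, and the whole dark sector with probability at least $1/8$.

\subsection{The universe of arbitrary size}

Redshifts and ratios of distances are unchanged when $a(T)$ is multiplied by a constant. If that constant may depend on the trajectory, the restriction (\ref{main}) disappears.

Let $\alpha(T)$ be any positive continuous function on $I$, and let $\beta>0$. Choose an integer-valued step function $m(T)$ with $m(T_i)=0$, such that $\ln(\alpha/\cos T)-\beta m$ stays within $\beta$ of a constant. We may take its jumps to be $\pm1$, at distinct interior instants $T_1,\dots,T_J$. For $K>3J$, consider $K-J$ slow and $J$ fast classical solutions,
\begin{equation}
M+Le^{\beta k}\cos T\quad(1\le k\le K-J),\qquad M\pm\nu L\sin(T-T_j),
\end{equation}
where the sign is that of the $j$th jump.

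For large $\nu$, independent of $L$, each fast solution crosses the whole stack of slow ones within a short window around $T_j$, and these windows are disjoint. An upward crossing moves an ordered curve $\Gamma_n$ from the slow solution $k$ to $k+1$. A downward crossing moves it to $k-1$. During the window, the curve lies between the two.

So the ordered curve that starts on the $k$th slow solution, with $J<k\le K-2J$, coincides with the slow solution $k+m(T)$ outside the windows. For each of these $K-3J$ curves, $\ln[(\Gamma_n-M)/\alpha]$ stays within $2\beta$ of a constant.

For large $L$ the mutual distances exceed $2R$, and the effect of $M$ and of the margin $R$ on the logarithm is less than $\beta$. By Eq.~(\ref{track}),
\begin{equation}\label{shape}
\mathrm{Prob}\left\{\min_{C>0}\,\max_{T\in I}\left|\ln\frac{a(T)}{C\alpha(T)}\right|\le3\beta\right\}\ge1-\frac{3J}K-4K^2\epsilon .
\end{equation}
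We may choose first $K$, then $R$ and $\nu$, and finally $L$, as large as needed. Therefore \emph{every continuous expansion law on $I$ is reproduced up to a constant factor, to any accuracy and with probability arbitrarily close to one, by a finite superposition of coherent states.} The price is a wide spread of the size of the universe, and hence of $H_0$, among the trajectories.

\subsection{The universe with a de Sitter stage}

In the states above, speed is gained abruptly when packets cross. We now show that the model also admits smooth acceleration. Niederer's transformation \cite{Nie},
\begin{equation}
\Psi=(\cos T)^{-1/2}\exp\left\{\tfrac i2\left[M^2T-(a-M)^2\tan T\right]\right\}\Phi(y,t),
\end{equation}
preserves the norm. It turns Eqs.~(\ref{sch}) and (\ref{guid}) into $i\partial_t\Phi=-\frac12\partial_y^2\Phi$ and $dy/dt=\mathrm{Im}(\partial_y\Phi/\Phi)$. For $L>0$ and $\lambda=2L^2$, consider the solutions
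\begin{equation}
\Phi_\chi=\int dk\,\chi(k)\exp\left[i\lambda\left(ky/L-k^2t+k^3/3\right)\right].
\end{equation}
For $\chi=1$ this is the Airy wave of Berry and Balazs \cite{BB},
\begin{equation}
\Phi_1=2\pi\lambda^{-1/3}\mathrm{Ai}(\lambda^{2/3}\xi)\,e^{i\lambda(ty/L-2t^3/3)},\qquad\xi=y/L-t^2 .
\end{equation}
Its trajectories obey $dy/dt=2Lt$. So $\xi$ is constant along them, and
\begin{equation}\label{ds}
a(T)=M+L(\xi-1)\cos T+\frac L{\cos T}.
\end{equation}
This is the sum of a classical solution and the scale factor of de Sitter space of radius $L$.

For $\xi<-M/L$, the function (\ref{ds}) increases on $(0,\pi/2)$ and has one simple zero there. This zero is a big bang, at which $q\to1$. As $s=\pi/2-T\to0$, we have $a\sim L/s$, $a'\sim L/s^2$ and $a''\sim2L/s^3$. Hence, on every trajectory,
\begin{equation}\label{lim}
\tau\to\infty,\qquad H\to1/L,\qquad q\to-1 .
\end{equation}
The corresponding oscillator wave function appears in the work of Yuce on trapped atoms \cite{Yuc}, where it is rejected because of the singularity at $\cos T=0$. In cosmology that instant is the infinite future.

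The wave $\Phi_1$ is not normalizable. This is unavoidable for eternal acceleration. For a normalized state, $|\Psi|^2$ is periodic in $T$ and continuous in $L^1$, so every trajectory with $0<u<1$ is bounded. Any finite part of the history (\ref{ds}) can, however, be kept.

Fix $M/L$, $t_f>0$ and $b_2>b_1>\sqrt{M/L}$, and let $L\to\infty$. Take $\chi$ real, smooth, compactly supported, and equal to one near $[-b_2,t_f+b_2]$. For $0\le t\le t_f$ and $\xi$ near $[-b_2^2,-b_1^2]$, the stationary points $k=t\pm\sqrt{-\xi}$ lie where $\chi=1$. Repeated integration by parts shows that $\Phi_\chi-\Phi_1$ and its derivatives are $O(L^{-\infty})$ there, that is, smaller than any power of $1/L$.

Where the argument of $\mathrm{Ai}$ is at least $1/L$ away from its zeros, $|\mathrm{Ai}|\ge\mathrm{const}/L$. In that region the velocity field $d\xi/dt$ of $\Phi_\chi$ and its derivatives are $O(L^{-\infty})$. A trajectory that starts at least $2/L$ away from the zeros therefore remains in the region. It agrees with Eq.~(\ref{ds}), together with two derivatives, up to $O(L^{-\infty})$. The zeros have spacing of order $L^{-2/3}$, so the excluded initial values have vanishing probability.

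Plancherel's formula gives $\int|\Phi_\chi|^2d\xi=(2\pi/\lambda)\int\chi^2dk$. By the asymptotics of the Airy function, $\lambda|\Phi_1|^2$ tends weakly to $2\pi/\sqrt{-\xi}$ for $\xi<0$. Thus \emph{in the normalized state, the scale factor follows Eq.~(\ref{ds}) with two derivatives for $0\le t\le t_f$, with $-b_2^2\le\xi\le-b_1^2$, and the probability of this tends to}
\begin{equation}
\frac{2(b_2-b_1)}{\int\chi^2dk}>0 .
\end{equation}
The denominator can be made arbitrarily close to $t_f+2b_2$. For large $t_f$, these histories begin with deceleration and contain any prescribed number of e-folds in which $H$ and $q$ are as close as desired to the values (\ref{lim}).

\section{Conclusion}

We have determined how far the quantum state of a universe with dust and radiation can replace the dark sector in the expansion history. Stationary states, including those of Ref.~\cite{KK}, cannot replace dark energy. The sharp bound (\ref{nogo}) shows this for all solutions and all matter with $\rho+3p\ge0$, including oscillating solutions of the kind set aside in Ref.~\cite{HC}.

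Superpositions of the same model do succeed, with a real metric and unitary evolution. Every dark sector with $\rho_d>3p_d$ is imitated, and the maximal probability is $1/N$, by Eqs.~(\ref{main}) and (\ref{asym}). This answers the question of genericity raised in Ref.~\cite{DMS} at the level of the best possible state. If only the shape of the expansion law is prescribed, the probability can approach one. A smooth de Sitter stage occurs with a probability that stays finite for a macroscopic universe.

These results concern the homogeneous background in the de Broglie--Bohm description. The bound (\ref{main}) compares histories at equal readings of the clock $T$, and it is derived without a reflecting wall at $a=0$. The packets in the optimal state have different values of $E$, close to $a_*^4(\rho_\gamma+\rho_d)$ on the corresponding steps, so the reference fluid cannot be identified with the microwave background. We have not treated perturbations or decoherence, and we offer no principle that selects the state.

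\begin{thebibliography}{99}
\bibitem{SN} A.G. Riess et al., Astron. J. \textbf{116}, 1009 (1998); S. Perlmutter et al., Astrophys. J. \textbf{517}, 565 (1999).
\bibitem{KK} V.E. Kuzmichev, V.V. Kuzmichev, \emph{Quantum geometrodynamical description of the dark sector of the matter-energy content of the universe}, arXiv:1406.1297.
\bibitem{KK2} V.E. Kuzmichev, V.V. Kuzmichev, arXiv:1509.02740; arXiv:2612.10900.
\bibitem{PS} N. Pinto-Neto, E.S. Santini, Phys. Lett. A \textbf{315}, 36 (2003).
\bibitem{DMS} T. Demaerel, C. Maes, W. Struyve, \emph{Cosmic acceleration from quantum Friedmann equations}, arXiv:1901.09767.
\bibitem{HC} D. He, Q.-y. Cai, \emph{Wheeler-DeWitt equation rejects quantum effects of grown-up universes as a candidate for dark energy}, arXiv:2009.05187.
\bibitem{Bas} S. Basilakos, G. Kouniatalis et al., arXiv:2512.18818.
\bibitem{Bad} A. Badal, R. Sengupta, K. Bhattacharya, arXiv:2610.33187.
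\bibitem{LAG} D. Lionas, C. Anastopoulos, K. Gourgouliatos, arXiv:2606.12297.
\bibitem{DM} P.C.W. Davies, J. Magueijo, arXiv:2606.02514.
\bibitem{Mil} W.E. Milne, Phys. Rev. \textbf{35}, 863 (1930).
\bibitem{Ber} K. Berndl, D. D\"urr, S. Goldstein, G. Peruzzi, N. Zangh\`i, Commun. Math. Phys. \textbf{173}, 647 (1995).
\bibitem{Bra} S. Brandt, H.D. Dahmen, E. Gjonaj, T. Stroh, \emph{Quantile motion and tunneling}, arXiv:quant-ph/9809053.
\bibitem{Hus} K. Husimi, Proc. Phys.-Math. Soc. Japan \textbf{22}, 264 (1940).
\bibitem{Nie} U. Niederer, Helv. Phys. Acta \textbf{46}, 191 (1973).
\bibitem{BB} M.V. Berry, N.L. Balazs, Am. J. Phys. \textbf{47}, 264 (1979).
\bibitem{Yuc} C. Yuce, \emph{Self-accelerating matter waves}, arXiv:1505.01272.
\end{thebibliography}

\end{document}
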